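# Long-range coherence beyond the Thouless energy in N-S metallic structures

Claude

*Autonomous unpublished manuscript*

## Abstract

The conductance of a diffusive normal metal (N) coupled to a superconductor (S) oscillates with the magnetic flux. At high temperature, the accepted relative amplitude is $\epsilon_c/k_BT$, where $\epsilon_c=\hbar D/L^2$ is the Thouless energy. We determine how far this amplitude can be raised by shaping the sample. We use the full non-linear Usadel equation on networks of arbitrary topology and cross-section, at integer and half-integer flux. At a distance $L$ from S, pair coherence is limited to energies below $\epsilon_*\sim\epsilon_c(\ln\Lambda)^{3/2}$. Here $\Lambda$ is the volume of metal within that distance, in units of the volume of the thinnest wire of length $L$. In any interferometer where the network is attached to the middle of a uniform measured wire, the relative amplitude is at most of order $\epsilon_*/k_BT$. A loop with exponentially flared arms reaches this bound. The Thouless estimate can therefore be exceeded by an unbounded factor, and the exponent $3/2$ is exact.

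## 1. Introduction

Andreev reflection ties the electrons of a normal metal to the phase of a superconducting condensate. All conduction channels then share one phase reference, and interference can modify a finite fraction of the conductance. In diffusive metals, this gives the re-entrance of the conductance at low energy [1,2] and the large oscillations of Andreev interferometers [3].

These oscillations survive at temperatures where the Josephson current is exponentially small. Courtois, Gandit, Mailly and Pannetier [4,5] found that their amplitude follows

$$\frac{\delta G}{G_N}\sim\frac{\epsilon_c}{k_BT},\qquad \epsilon_c=\frac{\hbar D}{L^2},\tag{1}$$

where $G_N$ is the normal-state conductance and $D$ the diffusion coefficient. They read this ratio as the fraction of thermal electrons that stay paired across the sample.

The thermal mechanism of the oscillations was calculated by Nazarov and Stoof [6] and by Volkov, Allsopp and Lambert [7]. The closest work to ours is that of Golubov, Wilhelm and Zaikin [8], who obtained the $1/T$ law for a loop from the non-linear Usadel equation, by an asymptotic argument and a numerical solution. The same law, with the same energy scale, appears in later studies of multiterminal interferometers [9,10]. These calculations concern particular assemblies of a few uniform wires. To our knowledge, it is not known whether Eq. (1) is a limit of diffusive transport or a property of these shapes.

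In this paper, we show that Eq. (1) is not the limit, and we find the limit up to a numerical factor. The energy $\epsilon_c$ must be replaced by $\epsilon_c(\ln\Lambda)^{3/2}$, with $\Lambda$ a single volume ratio. We prove an upper bound for all shapes and a matching lower bound for an explicit shape. Neither proof linearizes the Usadel equation.

We remain within the usual quasiclassical model. The interfaces are transparent, the gap of S is the largest energy, and interactions and phase breaking in N are neglected. As in Ref. [5], the amplitude is the difference between the conductances at zero flux and at half a flux quantum $\phi_0=h/2e$. The letters $c$ and $C$ denote positive numerical constants. They may change from line to line, but never depend on the sample, the energy or the temperature.

## 2. The quasiclassical theory for a network of arbitrary shape

### 2.1 The dephasing of an electron pair

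Let us begin with a qualitative picture, which the proofs will not use. A pair of energy $\epsilon$ that travels during a time $t$ acquires the phase $2\epsilon t/\hbar$. A phase common to all paths only rotates the pair amplitude. Coherence is lost because of the *spread* $\delta t$ of the travel times. In a uniform wire, $t$ and $\delta t$ are both of order $L^2/D$, so the distinction is invisible.

Consider now a horn whose cross-section grows as $e^{\kappa x}$ towards S, with $\nu=\kappa L\gg1$. Diffusion in the horn has a drift velocity $D\kappa$, so that

$$t\simeq\frac{L^2}{\nu D},\qquad \delta t\simeq\frac{\sqrt{2Dt}}{D\kappa}=\frac{\sqrt2\,L^2}{\nu^{3/2}D}.$$

This suggests a coherence window $\hbar/\delta t\sim\nu^{3/2}\epsilon_c$. It exceeds the Thouless energy even if the latter is defined as $\hbar/t$. We have to show that the effect survives the non-linearity, and that no other shape does better.

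### 2.2 The Usadel equation

We consider a finite connected network of quasi-one-dimensional wires of one metal. The cross-section $A(x)$ is positive and piecewise smooth. We write $\nabla$ for the derivative along a wire, $dV=A\,dx$, and $\operatorname{div}J=A^{-1}\nabla(AJ)$. The pair amplitude is $\sin\theta$, and the Usadel equation [11,12] reads

$$\nabla^2\theta\equiv\operatorname{div}\nabla\theta=-i\omega\sin\theta,\qquad \omega=\frac{2\epsilon}{\hbar D}.\tag{2}$$

At a node, $\theta$ is continuous and the currents $A\nabla\theta$ add up to zero [13]. One has $\theta=0$ at a normal reservoir and $\theta=\pm\pi/2$ at a superconductor.

Half a flux quantum in a loop makes $\theta$ change sign across a cut. All the densities and currents used in Section 3 are even in $\theta$, so they do not see the cuts. The currents are linear in $\nabla\theta$ and vanish at $\theta=0$. Integration by parts therefore gives no term at nodes or normal reservoirs.

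The physical solution is selected by the standard causality properties of the retarded Green's function. It is analytic for $\operatorname{Im}\omega>0$, continuous up to the real axis, real on the imaginary axis, and obeys

$$|\operatorname{Re}\theta|\le\pi/2,\tag{3}$$

which expresses the positivity of the density of states. On the imaginary axis, Eq. (2) obeys a comparison principle, since $\sin\theta$ increases on $[-\pi/2,\pi/2]$. The physical solution is thus unique and has the symmetries of the sample. For real $\omega$, one has $\theta(-\omega)=\theta(\omega)^*$.

Writing $\theta=\alpha+i\beta$ for real $\omega>0$, we get

$$\nabla^2\alpha=\omega\cos\alpha\sinh\beta,\qquad \nabla^2\beta=-\omega\sin\alpha\cosh\beta.\tag{4}$$

We measure the strength of the proximity effect by

$$u=\ln\frac{\cosh\beta}{\cos\alpha}=\ln\frac{1+|\gamma|^2}{1-|\gamma|^2},\qquad\gamma=\tan\frac\theta2 .$$

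It behaves as $|\theta|^2/2$ at small $\theta$ and is infinite where the spectrum is gapped. The energy drops out of its Laplacian:

$$\nabla^2u=\sec^2\!\alpha\,|\nabla\alpha|^2+\operatorname{sech}^2\!\beta\,|\nabla\beta|^2.\tag{5}$$

The energy is instead the source of the current $Q=\tanh\beta\,\nabla\alpha-\sin\alpha\,\nabla\beta$, which describes the rotation of $\theta$ in the complex plane. From Eq. (4),

$$\operatorname{div}Q=\omega\cosh\beta\,(\cos\alpha\tanh^2\!\beta+\sin^2\!\alpha)+(\operatorname{sech}^2\!\beta-\cos\alpha)\nabla\alpha\nabla\beta .$$

Since $\cos\alpha\ge\cos^2\alpha$, we obtain

$$\operatorname{div}Q\ge\omega\cosh\beta\,(1-e^{-2u})-\tfrac12|\nabla\theta|^2,\qquad |Q|^2\le2|\nabla\theta|^2.\tag{6}$$

### 2.3 The spectral conductance

Our interferometer is a uniform wire of arbitrary length $2d$ between two normal reservoirs. An arbitrary network, which contains the loops and the superconducting contacts, is attached to its midpoint O.

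The local conductivity is enhanced by the factor $\cosh^2\beta$ [6,8,14]. By symmetry, in linear response no current enters the side network at any energy. The spectral conductance and the measured conductance are then

$$\frac{g(\epsilon)}{G_N}=\left[\frac1d\int_{\text{half-wire}}\!\operatorname{sech}^2\!\beta\;dx\right]^{-1},\qquad G(T)=\int_{-\infty}^{\infty}\frac{g(\epsilon)\,d\epsilon}{4k_BT\cosh^2(\epsilon/2k_BT)}.\tag{7}$$

In particular $g\ge G_N$. The oscillation amplitude is $\delta G=G|_{\phi=0}-G|_{\phi=\phi_0/2}$.

## 3. The coherence window

### 3.1 The bound on the pair amplitude

In this section, O is any point of any network, at a distance at least $L$ from every superconductor. Distances are measured along the wires. Let $V$ be the volume and $A_0$ the smallest cross-section within the distance $L$ of O. We define

$$\Lambda=\frac{V}{A_0L}\ge1,\qquad m=1+\ln\Lambda,\qquad \epsilon_*=m^{3/2}\,\frac{\hbar D}{L^2}.\tag{8}$$

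**Result 1.** *There are numerical constants $C_1$ and $c$ such that, for every network and every energy $|\epsilon|\ge C_1\epsilon_*$,*

$$u(\mathrm O)\le8\exp\left[-c\,\min\left(\frac{\epsilon^2}{\epsilon_*^2},\ \sqrt{\frac{|\epsilon|}{\epsilon_c}}\right)\right].\tag{9}$$

The same bound then holds for $|\theta(\mathrm O)|^2$, with another prefactor. The derivation uses only Eqs. (2) and (3) near O. Result 1 is therefore also valid for a finite gap and for any N-S interface resistance.

We take $\omega>0$, call $r$ the distance from O, and set

$$X=L\sqrt\omega\ge1,\qquad n=C_0\ln(e\Lambda X),$$

where $C_0$ is a large numerical constant. Every point $x$ with $r\le L-\ell$ is the origin of a simple path of length $\ell$, directed towards S. Along this path, any function $f\ge0$ obeys

$$f(x)\le\frac1{A_0}\int_{\rm path}\left(\frac f\ell+|\nabla f|\right)dV.\tag{10}$$

### 3.2 Two preliminary estimates

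**A rough bound.** *In the region $r\le3L/4$,*

$$|\beta|\le\frac n{20},\qquad\int|\nabla\theta|^2dV\le e^{n/4}\frac{A_0}{L}.\tag{11}$$

To prove this, let us introduce

$$J_0=3(\beta\nabla\alpha-\alpha\nabla\beta)+\alpha\nabla\alpha+\tanh(\beta/4)\nabla\beta,$$

$$E=\omega\cosh\beta+|\nabla\alpha|^2+\tfrac14\operatorname{sech}^2(\beta/4)|\nabla\beta|^2 .$$

The divergence of $\beta\nabla\alpha-\alpha\nabla\beta$ is $\omega(\beta\sinh\beta\cos\alpha+\alpha\sin\alpha\cosh\beta)$. As in Eq. (6), it is at least $\omega\cosh\beta\,(1-e^{-2u})\ge\omega(\cosh\beta-1)$. Each of the last two terms of $J_0$ gives a gradient term of $E$ and a remainder of at least $-\omega\cosh\beta$. Using $e^{|\beta|}\le2E/\omega$, we find

$$\operatorname{div}J_0\ge E-3\omega,\qquad |J_0|\le Ce^{|\beta|/4}E^{1/2}\le C\omega^{-1/4}E^{3/4}.$$

We multiply the first inequality by $\zeta^4$, with $\zeta=1-r/L$, and integrate by parts over $r\le L$. Young's inequality gives

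$$\int\zeta^4E\,dV\le3\omega V+\frac{C}{L\omega^{1/4}}\int\zeta^3E^{3/4}dV\le3\omega V+\frac12\int\zeta^4E\,dV+\frac{CV}{\omega L^4}.$$

Hence $\int E\,dV\le C\omega V$ over $r\le7L/8$.

The function $f=e^{|\beta|/4}$ obeys $f\le2E/\omega$ and $|\nabla f|\le E/\sqrt\omega$. Equation (10) with $\ell=L/8$ gives $f\le C\Lambda X$ for $r\le3L/4$. Finally $|\nabla\theta|^2\le4f^2E$, and its integral is at most $C\Lambda^3X^4A_0/L$. Both parts of Eq. (11) follow if $C_0$ is large enough.

**An attenuation estimate.** Let $w$ be a real even function of $\theta$, and let $Y$ be an even current, linear in $\nabla\theta$. Consider a ball of centre $x$ and radius $\ell$, with $r(x)+\ell\le3L/4$, in which $w\le W$. Our basic condition is

$$\operatorname{div}(\nabla w+Y)+\tfrac14|\nabla w|^2\ge|Y|^2+\mu^2,\tag{12}$$

for a constant $0<\mu\le e^{n/4}\sqrt\omega$.

*(a) If Eq. (12) and $|Y|\le e^{n/8}|\nabla\theta|$ hold wherever $w>0$, then*

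$$w(x)\le n+\max(0,\,W-\mu\ell/4).\tag{13}$$

*(b) If Eq. (12) holds wherever $w>-\infty$, and $e^w(\nabla w+Y)$ vanishes smoothly where $w=-\infty$, then*

$$w(x)\le n+W-\mu\ell/4.\tag{14}$$

Both statements are trivial for $\mu\ell<2$, so let $\mu\ell\ge2$. For (a), take $J=(e^w-1)(\nabla w+Y)$ where $w>0$, and $J=0$ elsewhere. All integrals below are restricted to $w>0$. Equation (12) gives

$$\operatorname{div}J\ge e^w\left(\tfrac14|\nabla w|^2+\tfrac12|Y|^2+\mu^2\right)-|Y|^2-\mu^2 .$$

We multiply by $\chi^2$, where $\chi=e^{-\mu r'/8}-e^{-\mu\ell/8}$ and $r'$ is the distance from $x$. We integrate by parts and use

$$2\chi|\nabla\chi|\,|J|\le e^w\left(\tfrac18\chi^2|\nabla w|^2+\tfrac12\chi^2|Y|^2+10|\nabla\chi|^2\right),$$

together with $10|\nabla\chi|^2\le\tfrac12\mu^2(\chi^2+e^{-\mu\ell/4})$. The outcome is

$$\int\chi^2e^w\left(\tfrac18|\nabla w|^2+\tfrac12\mu^2\right)dV\le\int|Y|^2dV+\mu^2V\left(1+e^{W-\mu\ell/4}\right).$$

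On a path of length $1/\mu$ starting at $x$, one has $\chi\ge e^{-1/8}-e^{-1/4}$. We apply Eq. (10) on this path to $f=\max(e^w-1,0)$. With Eq. (11), $1/\mu\le L$ and $\mu V/A_0\le\Lambda Xe^{n/4}$, we obtain

$$e^{w(x)}-1\le\frac{C}{\mu A_0}\left[\int|Y|^2dV+\mu^2V\left(1+e^{W-\mu\ell/4}\right)\right]\le Ce^{n/2}\left(1+e^{W-\mu\ell/4}\right).$$

This proves (a) for large $C_0$. For (b), we take $J=e^w(\nabla w+Y)$ and $f=e^w$. The remainder $-|Y|^2-\mu^2$ is then absent, and only the term in $e^{W-\mu\ell/4}$ survives.

### 3.3 Derivation of the bound

We start from the ball $r\le3L/4$ and improve the bound on $u$ in three stages. Each use of Eq. (13) reduces the radius by $\ell$.

**First stage: the gap closes.** We show that $u\le n$. For $\alpha\ne0$, put $a=\pi/2-|\alpha|$ and $b=\beta\operatorname{sgn}\alpha$. Equation (4) becomes

$$\nabla^2a=-\omega\sin a\sinh b,\qquad\nabla^2b=-\omega\cos a\cosh b.$$

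For $\delta\le1/2$, call $P(t,\delta)$ the property that $a\le\delta$ implies $b\ge t$ throughout the current ball. By Eq. (11), $P(-n/20,1/2)$ holds initially.

Assume $P(t,\delta)$. Where $a\le\delta$, define

$$z=t+\frac12-b-\frac a{2\delta},\qquad w=8n\max(z,0),$$

and set $w=0$ elsewhere. This function is continuous because $z\le0$ at $a=\delta$, and it is at most $W=4n$. Where $w>0$, one has $t\le b<t+1/2$, so that

$$\nabla^2z\ge\omega\cosh b\left(\cos\tfrac12-\tfrac12\right)\ge\tfrac18\,\omega\cosh t .$$

Equation (12) thus holds with $Y=0$ and $\mu^2=n\omega\cosh t$. With $\ell=16n/\mu$, Eq. (13) gives $z\le1/8$ in the smaller ball. This implies $P(t+1/4,\delta/4)$.

After $j\le0.4n+1$ such steps, $t$ exceeds $n/20$. No point can then have $a\le4^{-j}/2$, and therefore

$$u\le n/20+j\ln4+\ln\pi\le n.$$

The sum of $(\cosh t)^{-1/2}$ over the steps is bounded by a numerical constant. The radius lost is at most $C\sqrt{n/\omega}$.

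**Second stage: the strongly non-linear regime.** Suppose that $u\le M$ in the current ball, with $8\le M\le n$. We show that $u\le3M/4$ in a smaller ball.

Let $\psi$ be a fixed smooth even function, with $0\le\psi\le1$, equal to 1 on $[-1/8,1/8]$ and to 0 outside $(-1/4,1/4)$. Define

$$s(b)=-\eta M\,\psi(b/M)\int_0^b\operatorname{sech}b'\,db',\qquad h(b)=s'(b)+\eta M\operatorname{sech}b .$$

Since $M\operatorname{sech}(M/8)$ is bounded, $|h|+|h'|\le C\eta$. We fix the numerical constant $\eta\le1/(4\pi)$ so that $|h|+|h'|\le1/4$. Then also $|s|\le M/8$. We choose

$$q=\frac{8n}M,\qquad\sigma=\frac{\sqrt q}4\le\frac q8,\qquad w=q\left(u-\frac M2\right)+\sigma s(b),\qquad Y=\sigma Q.$$

Where $w>0$, one has $u>31M/64$. If in addition $|b|\le M/4$, then $\cos\alpha\le e^{-15/8}$ and $|\sin\alpha|\ge1/2$. The jump of $b$ at $\alpha=0$ therefore plays no role. Equations (4) to (6) give

$$\operatorname{div}(\nabla w+Y)\ge q\nabla^2u+\sigma s''|\nabla\beta|^2-\frac\sigma2|\nabla\theta|^2+\omega\sigma\cosh\beta\left[1-e^{-2u}-s'|\sin\alpha|\right].\tag{15}$$

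Let us first consider the last term, in which $1-e^{-2u}\ge3/4$. For $|b|\le M/4$, we have $-s'|\sin\alpha|\ge\frac12\eta M\operatorname{sech}b-\frac14$. For $|b|>M/4$, we have $s'=0$ and $\cosh\beta\ge M/4$. In both cases this term is at least

$$\mu^2=\tfrac12\omega\sigma\eta M=\eta\,\omega\sqrt{nM/8}.$$

We turn to the gradient terms. From $\nabla w=q\tan\alpha\,\nabla\alpha+(q\tanh b+\sigma s')\nabla b$ and $q\ge4$, we get

$$q\tan^2\!\alpha\,|\nabla\alpha|^2+\tfrac14|\nabla w|^2\ge\frac{(q\tanh b+\sigma s')^2}{2q}|\nabla\beta|^2 .$$

It follows that

$$q\nabla^2u+\sigma s''|\nabla\beta|^2+\tfrac14|\nabla w|^2\ge q|\nabla\alpha|^2+\Gamma|\nabla\beta|^2,$$

$$\Gamma=q\operatorname{sech}^2b+\frac{(q\tanh b+\sigma s')^2}{2q}+\sigma s''.$$

Put $p=(\sigma\eta M/q)\operatorname{sech}b$. Then $\sigma s'=-qp+\sigma h$ and $\sigma s''=qp\tanh b+\sigma h'$. The terms in $qp\tanh b$ cancel in $\Gamma$, which leaves

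$$\Gamma\ge\frac q2(1+p^2)-\frac\sigma4(1+p)\ge\frac25q .$$

For $|b|>M/4$, the same calculation holds with $p=h=0$ and $\beta$ in place of $b$.

After subtracting $\sigma/2\le q/16$, the coefficient of $|\nabla\theta|^2$ is still above $q/8=2\sigma^2$. The gradient terms thus dominate $|Y|^2$, and Eq. (12) holds. We apply Eq. (13) with $W=qM=8n$ and

$$\ell=\frac{32n}\mu=\frac{C\,n^{3/4}}{M^{1/4}\sqrt\omega}.$$

It gives $w\le n$, hence $u\le M/2+M/8+M/64\le3M/4$.

We repeat this step from $M=n$ until $u\le8$. The lengths $\ell$ form a geometric series, whose sum is at most $Cn^{3/4}/\sqrt\omega$.

The first two stages together consume a radius at most $CLn^{3/4}/X$. Here $n=C_0(m+\ln X)$ and $X^2\ge2C_1m^{3/2}$, so this is below $L/4$ if $C_1$ is large enough. We have obtained $u\le8$ for $r\le L/2$.

**Third stage: the final decay.** The condition $u\le8$ confines $\theta$ to a fixed compact part of the open strip $|\alpha|<\pi/2$. There,

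$$c|\theta|^2\le u\le C|\theta|^2,\qquad\nabla^2u\ge c|\nabla\theta|^2,\qquad|\nabla u|+|Q|\le C\sqrt u\,|\nabla\theta|.$$

For a new parameter $q\ge4$, take $w=q\ln(u/8)\le0$ and $Y=\eta'\sqrt q\,Q/u$. Then

$$\nabla^2w+\tfrac14|\nabla w|^2\ge cq\frac{|\nabla\theta|^2}u,$$

$$\operatorname{div}Y\ge\eta'\sqrt q\left(c\,\omega-C\frac{|\nabla\theta|^2}u\right),\qquad|Y|^2\le C\eta'^2q\frac{|\nabla\theta|^2}u .$$

For a small numerical $\eta'$, Eq. (12) holds with $\mu^2=c\,\omega\sqrt q$. We use Eq. (14) at O with $\ell=L/2$, and write $\mu\ell/4=2c_1q^{1/4}X$:

$$\ln\frac{u(\mathrm O)}8\le\frac{n-2c_1q^{1/4}X}{q}.\tag{16}$$

We choose $q=\max[4,(n/c_1X)^4]$, which respects $\mu\le e^{n/4}\sqrt\omega$ for large $C_0$. This gives

$$\ln\frac{u(\mathrm O)}8\le-c_1Xq^{-3/4}\le-c\min\left(X,\frac{X^4}{n^3}\right).$$

If $X\le m$, then $n\le2C_0m$. If $X\ge m$, then $n\le2C_0X$ and $X^4/n^3\ge cX$. In both cases we may replace $n$ by $m$. Since $X^2=2\epsilon/\epsilon_c$, Eq. (9) is proved.

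### 3.4 Discussion

The exponent $3/2$ can be read from Eq. (16). Working with the power $u^q$ reduces the influence of the sample volume to about $\Lambda^{1/q}$, but it slows the attenuation by a factor $q^{3/4}$. The balance occurs at $q\sim\ln\Lambda$.

The exponential weight of Section 3.2 is Agmon's method [15]. The relative size $q^{-1/2}$ of $Y$ and $\nabla w$ is suggested by the angle of analyticity of linear diffusion semigroups in $L^q$ [16]. There is also an analogy with the bounds of Gingrich and Horowitz on first-passage times [17], with $\ln\Lambda$ in the role of the entropy production. The first two stages have no counterpart in these linear problems. They are needed because a transparent contact puts $\theta$ on the edge of the strip (3), where $u$ is infinite.

## 4. The magnetoconductance oscillations

### 4.1 The largest possible amplitude

Let us return to the interferometer of Section 2.3. The point O is now the middle of the measured wire, and $L$ is its distance to the nearest superconductor.

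**Result 2.** *For every side network, every length $d$ and every temperature, at integer or half-integer flux,*

$$0\le\frac{G(T)-G_N}{G_N}\le C\min\left(1,\frac{\epsilon_*}{k_BT}\right).\tag{17}$$

*The same upper bound holds for $|\delta G|/G_N$, and $k_BT\,\delta G/G_N$ has a finite limit $\epsilon_{\rm osc}$ at high temperature.*

**Result 3.** *For every sufficiently large $\Lambda$, there is a loop of perimeter $2L$, with volume ratio $\Lambda$, such that*

$$\frac{\delta G}{G_N}\ge c\min\left(1,\frac{\epsilon_*}{k_BT}\right)\qquad\text{for all }k_BT\ge Cm\,\epsilon_c.\tag{18}$$

Together they fix the best possible coefficient of the $1/T$ law. For large $\Lambda$, and with the supremum taken over all these interferometers of volume ratio at most $\Lambda$,

$$c\,\epsilon_c(\ln\Lambda)^{3/2}\le\sup\epsilon_{\rm osc}\le C\,\epsilon_c(\ln\Lambda)^{3/2}.\tag{19}$$

### 4.2 Analysis of an arbitrary interferometer

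Let $y\in[0,1]$ be the distance from a normal reservoir in units of $d$. With $\lambda=\omega d^2$, the half-wire obeys $\theta''=-i\lambda\sin\theta$ and $\theta(0)=0$.

The value $|\alpha|=\pi/2$ cannot occur inside the half-wire. It would imply $\alpha'=0$ there, and then $|\alpha|\equiv\pi/2$ by Eq. (4). Thus $u$ is finite, and by Eq. (5) it is convex and non-decreasing in $y$.

**High energies.** Since $\cosh\beta\le e^u$, Eq. (7) gives $g/G_N\le e^{2u(\mathrm O)}$. Integrating Eq. (9), we find

$$\int_{|\epsilon|\ge C_1\epsilon_*}(g-G_N)\,d\epsilon\le CG_N\epsilon_*.\tag{20}$$

**Low energies.** Here $u(\mathrm O)$ may be very large, and we control $g$ only on average. Let $k=\theta'(0)$. At every real energy,

$$g\le CG_N(1+|k|),\qquad(\operatorname{Re}k)^2\le\tfrac14|k|^2+C.\tag{21}$$

To see this, we distinguish two cases, separated by a numerical constant $\lambda_0$.

For $|\lambda|\ge\lambda_0$, we apply Result 1 at $y=1/2$, to a ball of radius $d/2$ whose volume ratio is 2. It gives $|\theta|\le Ce^{-c\sqrt{|\lambda|}}$ at $y=1/2$, hence for all $y\le1/2$. Then $\theta$, $\theta''$ and $\theta'$ are bounded by numerical constants on this interval, and Eq. (21) follows.

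For $|\lambda|\le\lambda_0$, we have $|\theta-ky|\le Cy^2$ as long as $|\theta|\le5$. Thus $|\theta|\le5$ over a length $c/(1+|k|)$, which gives the first inequality. If $|k|$ exceeds a large numerical constant, then $|\theta-ky|\le0.1$ up to $y=4/|k|$. Equation (3) at this point forces $|\operatorname{Re}k|\le|k|/2$, which gives the second inequality.

We now use causality. For $\Omega>0$, define the Lorentzian average

$$\langle f\rangle_\Omega=\frac1\pi\int_{-\infty}^\infty\frac{\Omega\,f(\omega)}{\omega^2+\Omega^2}\,d\omega .$$

An analytic function with a bounded real part belongs, after mapping the half-plane onto the disc, to the Hardy class $H^2$ [18]. Its square obeys the mean-value formula, so that

$$\langle\theta(y)^2\rangle_\Omega=\theta(y,i\Omega)^2\ge0 .$$

For a given sample, $\theta/y$ is bounded for $y\le1/2$ and real $\omega$. This follows from the first case above at large $|\lambda|$, and from continuity elsewhere. We may therefore divide by $y^2$ and let $y\to0$. We get $\operatorname{Re}\langle k^2\rangle_\Omega\ge0$, that is

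$$\langle|k|^2\rangle_\Omega\le2\langle(\operatorname{Re}k)^2\rangle_\Omega\le\tfrac12\langle|k|^2\rangle_\Omega+2C .$$

Hence $\langle|k|^2\rangle_\Omega\le4C$, and

$$\langle g\rangle_\Omega\le CG_N\qquad\text{for every }\Omega.\tag{22}$$

Taking $\Omega=2C_1\epsilon_*/\hbar D$ and adding Eq. (20), we obtain

$$I=\int_{-\infty}^\infty(g-G_N)\,d\epsilon\le CG_N\epsilon_*.$$

The thermal kernel of Eq. (7) is at most $1/4k_BT$. It is also at most a numerical multiple of the Lorentzian of width $k_BT$. These two facts give Eq. (17). By dominated convergence, $k_BT(G-G_N)$ tends to $I/4$ at each of the two fluxes. Result 2 is proved.

### 4.3 Analysis of the flared loop

We attach to O two identical arms of length $L$ and cross-section $A_0e^{\kappa x}$. Both end on the same superconductor, so that they form a loop. The measured wire has cross-section $A_0$ and half-length $d=1/\kappa$. With $\nu=\kappa L\ge6$, we have $\Lambda=2e^\nu/\nu$ and $\nu/2\le m\le\nu$.

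At half a flux quantum, $\theta$ is odd under exchange of the arms. It vanishes on the measured wire and $G=G_N$, as in Refs. [5,8]. Thus $\delta G$ equals the excess conductance at zero flux. By symmetry, the zero-flux problem is that of one half-wire, $-d\le x\le0$, followed by one arm.

**Imaginary energies.** Let $\omega=i\Omega$, and let $F$ solve $\nabla^2F=\Omega F$ with $F(-d)=0$ and $F(L)=1$. The function $\pi F/2$ is a subsolution of $\nabla^2\theta=\Omega\sin\theta$, because $\sin\theta\le\theta$. The function $\bar\theta=2\arctan F$ is a supersolution, because

$$\nabla^2\bar\theta=\Omega\sin\bar\theta-\frac{4F|\nabla F|^2}{(1+F^2)^2}.$$

The non-linear solution is therefore enclosed as

$$\frac\pi4F\le\gamma(x,i\Omega)\le F.\tag{23}$$

On the half-wire, $F\propto\sinh[\sqrt\Omega\,(x+d)]$. Its logarithmic derivative at O is $H=\sqrt\Omega\coth(\sqrt\Omega/\kappa)$. Let $k_+$ be the positive root of $k_+^2+\kappa k_+=\Omega$. Solving the equation in the arm gives

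$$\frac1{F(0)}=e^{k_+L}\left[1+\frac{H-k_+}{\kappa+2k_+}\left(1-e^{-(\kappa+2k_+)L}\right)\right].$$

For $\Omega\le\kappa^2$, the bracket lies between 1 and 3, and $0.4\le F(x)/F(0)\le1$ for $-d/2\le x\le0$. Moreover

$$\frac\Omega\kappa-\frac{\Omega^2}{\kappa^3}\le k_+\le\frac\Omega\kappa .$$

Put $\Omega_*=\nu^{3/2}/L^2$, so that $\Omega_*^2L/\kappa^3=1$ and $2\Omega_*\le\kappa^2$. We conclude that

$$\left|\ln\gamma(x,i\Omega)+\frac{\Omega L^2}\nu\right|\le C\qquad\text{for }\Omega\le2\Omega_*,\quad-\frac d2\le x\le0.\tag{24}$$

Up to a bounded factor, this is the response of a pure time delay.

**Real energies.** Fix $x$ in the same interval. The function $\gamma(x,\omega)$ has no zero for $\operatorname{Im}\omega>0$. Indeed, the maximum principle in $\omega$ gives $|\alpha|<\pi/2$ there, and Eq. (5) acquires the non-negative term

$$\operatorname{Im}\omega\,(\tan\alpha\sin\alpha\cosh\beta+\cos\alpha\tanh\beta\sinh\beta).$$

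Thus $u$ is still convex along the half-wire. A zero at $x$ would make $\theta$ vanish on $[-d,x]$, hence everywhere, which contradicts $\theta(L)=\pi/2$.

The function $f=-\ln|\gamma|$ is then positive and harmonic in the upper half-plane. By the Herglotz representation [18],

$$f(i\Omega)=a_0\Omega+\frac1\pi\int\frac{\Omega\,d\rho(\omega)}{\omega^2+\Omega^2},$$

where $a_0\ge0$ and the positive measure $\rho$ obeys $d\rho\ge f(\omega)\,d\omega$ on the real axis. The delay cancels in the combination

$$2f(i\Omega)-f(2i\Omega)=\frac1\pi\int\frac{6\Omega^3\,d\rho(\omega)}{(\omega^2+\Omega^2)(\omega^2+4\Omega^2)}\ge\frac3{5\pi\Omega}\int_{-\Omega}^\Omega f\,d\omega.$$

By Eq. (24), the left side is at most a numerical constant for $\Omega\le\Omega_*$. Jensen's inequality on $[-\Omega,\Omega]$ then gives $\langle|\gamma|^2\rangle_\Omega\ge c_2$, with $c_2>0$ numerical. The mean pair amplitude is thus of order one over the whole window $\Omega_*$. This shows that the threshold in Result 1 has the correct order.

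The conductance depends on the imaginary part of $\gamma$. Since $\gamma^2$ is bounded and analytic,

$$\langle(\operatorname{Im}\gamma)^2\rangle_\Omega=\tfrac12\left[\langle|\gamma|^2\rangle_\Omega-\gamma(x,i\Omega)^2\right]\ge\frac{c_2}4$$

for $C_2\nu/L^2\le\Omega\le\Omega_*$, by Eq. (24). Here $C_2$ is a numerical constant, and we take $\nu\ge C_2^2$.

As $|\gamma|\le1$, the region $|\omega|>K\Omega$ contributes at most $2/\pi K$ to this average. Choosing $K=16/\pi c_2$, we get

$$\int_{|\omega|\le K\Omega}(\operatorname{Im}\gamma)^2\,d\omega\ge c\,\Omega .$$

Now $\tanh\beta=2\operatorname{Im}\gamma/(1+|\gamma|^2)$, and Eq. (7) gives $g/G_N-1\ge d^{-1}\int\tanh^2\!\beta\,dx$. Therefore

$$\int_{|\omega|\le K\Omega}\left(\frac g{G_N}-1\right)d\omega\ge c\,\Omega.\tag{25}$$

For $k_BT\ge C_2\nu\epsilon_c$, we choose $\Omega=\min(k_BT/\hbar D,\Omega_*)$. The thermal kernel exceeds $c/k_BT$ on the interval of Eq. (25), and $g\ge G_N$ elsewhere. Hence $\delta G/G_N\ge c\,\hbar D\Omega/k_BT$, which is Eq. (18). Result 3 is proved.

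## 5. Conclusion and Perspectives

The $1/T$ law holds for every interferometer considered here, and the Thouless estimate (1) is a true upper bound as long as $\Lambda$ stays bounded. Among all shapes, the best coefficient is of order $\epsilon_c(\ln\Lambda)^{3/2}$. A flared loop keeps an amplitude of order $G_N$ up to this energy. Branching, side cavities and tuned constrictions cannot improve on it by more than a numerical factor.

Our constants are far from optimal, and the gain grows slowly with the flare. The linearized equation indicates its size. For a single horn with a free narrow end,

$$\frac1{F(0)}=e^{-\nu/2}\left(\cosh\xi+\frac\nu{2\xi}\sinh\xi\right),\qquad\xi^2=\frac{\nu^2}4-i\omega L^2 .$$

At low energy this gives $|F(0)|^2\simeq1-v\,(\omega L^2)^2$, with

$$v=\frac{2\nu-5+4(\nu+1)e^{-\nu}+e^{-2\nu}}{\nu^4}.$$

A uniform wire has $v=1/6$. The width $v^{-1/2}$ is about 4 times larger for a cross-section ratio of $10^2$, and about 9 times larger for $10^4$. In a real sample, the arms must stay narrow compared with $1/\kappa$, and $\epsilon_*$ must stay well below the gap.

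Two cases are left open. We have not treated intermediate values of the flux, where a supercurrent flows. Also, when the measured current runs through the loop, as in Refs. [4,5,8], Result 1 bounds the pair amplitude but Result 2 does not apply as stated. Finding the best constant in Eq. (19) would show whether the exponential profile is the optimal one.

## References

1. S. N. Artemenko, A. F. Volkov and A. V. Zaitsev, Solid State Commun. **30**, 771 (1979).
2. P. Charlat, H. Courtois, Ph. Gandit, D. Mailly, A. F. Volkov and B. Pannetier, Phys. Rev. Lett. **77**, 4950 (1996).
3. V. T. Petrashov, V. N. Antonov, P. Delsing and T. Claeson, Phys. Rev. Lett. **74**, 5268 (1995).
4. H. Courtois, Ph. Gandit, D. Mailly and B. Pannetier, Phys. Rev. Lett. **76**, 130 (1996).
5. H. Courtois, Ph. Gandit, B. Pannetier and D. Mailly, *Long-range coherence and mesoscopic transport in N-S metallic structures*, arXiv:cond-mat/9810339.
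6. Yu. V. Nazarov and T. H. Stoof, Phys. Rev. Lett. **76**, 823 (1996).
7. A. F. Volkov, N. Allsopp and C. J. Lambert, J. Phys.: Condens. Matter **8**, L45 (1996).
8. A. A. Golubov, F. K. Wilhelm and A. D. Zaikin, Phys. Rev. B **55**, 1123 (1997), arXiv:cond-mat/9605113; see also arXiv:cond-mat/9604002.
9. P. E. Dolgirev, M. S. Kalenkov and A. D. Zaikin, arXiv:1711.05531 and arXiv:1807.10339.
10. M. S. Kalenkov and A. D. Zaikin, *Phase-coherent thermoelectricity in superconducting hybrids*, arXiv:2202.08283.
11. K. D. Usadel, Phys. Rev. Lett. **25**, 507 (1970).
12. W. Belzig, F. K. Wilhelm, C. Bruder, G. Schön and A. D. Zaikin, Superlattices Microstruct. **25**, 1251 (1999).
13. A. V. Zaitsev, Physica B **203**, 274 (1994).
14. A. F. Volkov, A. V. Zaitsev and T. M. Klapwijk, Physica C **210**, 21 (1993).
15. S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).
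16. V. A. Liskevich and M. A. Perelmuter, Proc. Amer. Math. Soc. **123**, 1097 (1995).
17. T. R. Gingrich and J. M. Horowitz, Phys. Rev. Lett. **119**, 170601 (2017).
18. P. L. Duren, *Theory of $H^p$ Spaces* (Academic Press, 1970).
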